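\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{amsrefs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[An elementary weak-type bound for maximal functions]
{An elementary proof of the $O(\sqrt{n}\log n)$ weak-type $(1,1)$ bound for the Hardy--Littlewood maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spector and Stockdale showed that the centered Hardy--Littlewood maximal operator over Euclidean balls in $\mathbb{R}^n$ has weak-type $(1,1)$ norm $O(\sqrt n\log n)$, as a consequence of an $O(\log n)$ bound for the heat maximal operator. We give a short, self-contained proof of both results, with explicit constants. A finite recursion that removes mass from the heat flow reduces the problem to an energy estimate for disjoint sets, and this estimate follows from Plancherel's theorem.
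\end{abstract}

\maketitle

\section{Introduction}
For $f\in L^1(\mathbb{R}^n)$, let
\[
 \mathcal{M}f(x):=\sup_{r>0}\frac{1}{\omega_nr^n}\int_{B(x,r)}|f(y)|\,dy
\]
be the centered Hardy--Littlewood maximal function, where $\omega_n=\pi^{n/2}/\Gamma(n/2+1)$. We are concerned with the dependence on $n$ of the best constant $C_n$ in the inequality
\[
 \|\mathcal{M}f\|_{L^{1,\infty}(\mathbb{R}^n)}:=\sup_{\alpha>0}\alpha\,|\{\mathcal{M}f>\alpha\}|\le C_n\|f\|_{L^1(\mathbb{R}^n)}.
\]
Vitali's lemma yields $C_n\le 3^n$. Stein and Str\"omberg \cite{SteinStromberg} lowered this to $O(n)$ and raised the question, repeated in \cite{SteinICM}, of whether $C_n$ is bounded. The corresponding constants for cubes are unbounded, by a theorem of Aldaz \cite{Aldaz}.

The linear bound was improved to $O(\sqrt n\log n)$ by Spector and Stockdale \cite[Theorem~1.1]{SpectorStockdale}. A later preprint of Wang, Yu, Zhang, Zhang, and Zhao \cite[Theorem~C]{WYZZZ} states the much stronger bound $O(\log\log n)$. Its comparison of ball and heat averages and its doubly logarithmic estimate, in Sections 5 and 7 there, take up more than a hundred pages; we neither use nor verify them. Our purpose is to show that the theorem of Spector and Stockdale has an elementary proof of about two pages.

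\begin{theorem}\label{thm:ball}
If $n\in\mathbb{N}$ and $f\in L^1(\mathbb{R}^n)$, then
\[
 \|\mathcal{M}f\|_{L^{1,\infty}(\mathbb{R}^n)}\le 100\sqrt n\,\log(1+n)\,\|f\|_{L^1(\mathbb{R}^n)}.
\]
\end{theorem}

We begin in the same way as \cite{SpectorStockdale}. Write
\[
 h_t(x):=(4\pi t)^{-n/2}e^{-|x|^2/(4t)},\qquad H_tf:=h_t*f,\qquad \mathcal{H}_*f:=\sup_{t>0}|H_tf|.
\]
Stirling's formula shows that $\mathcal{M}f$ is at most a constant multiple of $\sqrt n\,\mathcal{H}_*|f|$, so the real task is to prove the following form of \cite[Theorem~1.2]{SpectorStockdale}.

\begin{theorem}\label{thm:heat}
If $n\in\mathbb{N}$ and $f\in L^1(\mathbb{R}^n)$, then
\[
 \|\mathcal{H}_*f\|_{L^{1,\infty}(\mathbb{R}^n)}\le 47\log(1+n)\,\|f\|_{L^1(\mathbb{R}^n)}.
\]
\end{theorem}

The proof in \cite{SpectorStockdale} decomposes the data by partial balayage, following \cite{OuyangSpectorStockdale}. It then calls on regularity for the obstacle problem, a square function estimate for powers of the resolvent, obtained by comparison with a Schr\"odinger operator, and a separate treatment of high Mellin frequencies through a Whitney decomposition. We keep two of its ideas. To study the level $\alpha$, one should sweep mass away at a height of order $\alpha/\log(1+n)$, and one should estimate the resulting error in $L^2$, one scale at a time. Our departure is to sweep the mass onto the level set itself, at finitely many times. None of the tools just listed is then needed.

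The dimension enters the proof of Theorem~\ref{thm:heat} through a single inequality. Put $q:=1+1/n$. Since $h_s\le(t/s)^{n/2}h_t$ for $s\le t$, and $q^{n/2}\le\sqrt e$, we have
\begin{equation}\label{eq:compare}
 h_s\le\sqrt e\,h_t\qquad\text{whenever}\qquad t/q\le s\le t.
\end{equation}
It is therefore enough to consider finitely many times $t_1<\dots<t_N$, each a power of $q$. For nonnegative $f$, divide the set $E=\{\max_kH_{t_k}f>\alpha\}$ into disjoint pieces $E_k$ on which $H_{t_k}f>\alpha$. We run the heat flow from $f$ and, at time $t_k$, try to remove mass of density $\theta\alpha$ from $E_k$, where $\theta$ is small. No more than $\|f\|_{L^1(\mathbb{R}^n)}$ can be removed in all. The attempt at time $t_k$ can fall short only because of the earlier removals, and the total shortfall is controlled by the \emph{energy}
\begin{equation}\label{eq:energy}
 \mathcal{I}:=\sum_{j<k}a_{jk},\qquad\text{where}\qquad a_{jk}:=\int_{E_k}H_{t_k-t_j}\mathbf{1}_{E_j}\,dx\ge0.
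\end{equation}
What remains is the following estimate, in which $f$ no longer appears.

\begin{theorem}\label{thm:energy}
Let $t_1,\dots,t_N>0$ satisfy $t_{k+1}\ge qt_k$, and let $E_1,\dots,E_N\subseteq\mathbb{R}^n$ be pairwise disjoint measurable sets whose union $E$ has finite measure. Then
\[
 \mathcal{I}\le 7\log(1+n)\,|E|.
\]
\end{theorem}

The key to Theorem~\ref{thm:energy} is that, by disjointness, the function $\sum_ke^{i\tau t_k}\mathbf{1}_{E_k}$ has the same $L^2$ norm for every frequency $\tau$. Through Plancherel's theorem, this shows that each dyadic scale of the gap $t_k-t_j$ contributes $O(|E|)$ to the energy. Pairs with $t_k/t_j\ge n+1$ are disposed of by \eqref{eq:compare}, and in the other pairs a given time takes part in only $O(\log(1+n))$ scales.

Several of these devices have classical sources. The removal of mass is a variant of the filling scheme of Chacon and Ornstein \cite{ChaconOrnstein}; see also Rost \cite{Rost}. The inequality it produces, Lemma~\ref{lem:filling}, is an analytic form of the second moment method, which bounds a hitting probability from below in terms of an energy, as in \cite{BPP}. The use of scales in ratio $1+1/n$, together with a pointwise comparison for scales in ratio larger than $n$, goes back to the $O(n\log n)$ bound for general convex bodies in \cite{SteinStromberg}, and the same principle underlies the localization theorem of Naor and Tao \cite{NaorTao}. None of these results is assumed below.

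Section~\ref{sec:filling} carries out the removal of mass, and Section~\ref{sec:energy} proves Theorem~\ref{thm:energy}. The two are combined in Section~\ref{sec:main} to give Theorems~\ref{thm:heat} and~\ref{thm:ball}.

\section{A Discrete Filling Scheme}\label{sec:filling}

Throughout this section and the next, $0<t_1<\dots<t_N$ are fixed, $E_1,\dots,E_N$ are pairwise disjoint measurable sets whose union $E$ has finite measure, and $a_{jk}$ and $\mathcal{I}$ are given by \eqref{eq:energy}.

\begin{lemma}\label{lem:filling}
Let $f\in L^1(\mathbb{R}^n)$ be nonnegative, let $\alpha>0$, and suppose that $H_{t_k}f\ge\alpha$ on $E_k$ for each $k$. If $0<\theta\le1$, then
\[
 \theta\alpha\,\bigl(|E|-\theta\,\mathcal{I}\bigr)\le\|f\|_{L^1(\mathbb{R}^n)}.
\]
\end{lemma}

\begin{proof}
Starting from $f_1:=H_{t_1}f$, define recursively
\[
 \rho_k:=\theta\,\mathbf{1}_{E_k}\min\{f_k,\alpha\}\quad(k\le N)
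 \qquad\text{and}\qquad
 f_{k+1}:=H_{t_{k+1}-t_k}(f_k-\rho_k)\quad(k<N).
\]
By induction, $0\le\rho_k\le f_k$. The heat flow preserves integrals, so $\int f_{k+1}=\int f_k-\int\rho_k$. Together with $\int\rho_N\le\int f_N$, this gives
\begin{equation}\label{eq:mass}
 \sum_{k=1}^N\int_{\mathbb{R}^n}\rho_k\,dx\le\|f\|_{L^1(\mathbb{R}^n)}.
\end{equation}
On the other hand, the semigroup law and the bound $\rho_j\le\theta\alpha\mathbf{1}_{E_j}$ show that, on $E_k$,
\[
 f_k=H_{t_k}f-\sum_{j<k}H_{t_k-t_j}\rho_j\ge\alpha\Big(1-\theta\sum_{j<k}H_{t_k-t_j}\mathbf{1}_{E_j}\Big).
\]
The right-hand side is at most $\alpha$, so it is also a lower bound for $\min\{f_k,\alpha\}$. Multiplying by $\theta$ and integrating over $E_k$, we obtain
\[
 \int_{\mathbb{R}^n}\rho_k\,dx\ge\theta\alpha\Big(|E_k|-\theta\sum_{j<k}a_{jk}\Big).
\]
Sum over $k$ and apply \eqref{eq:mass}.
\end{proof}

\section{The Energy Estimate}\label{sec:energy}

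Write $d_{jk}:=t_k-t_j$. We first bound the part of the energy that comes from gaps $d_{jk}$ of size about $1/\lambda$.

\begin{lemma}\label{lem:scale}
If $\lambda>0$ and $J\subseteq\{1,\dots,N\}$, then
\begin{equation}\label{eq:scale}
 \sum_{\substack{j,k\in J\\ j<k}}d_{jk}\,e^{-\lambda d_{jk}}\,a_{jk}\le\frac{1}{2\lambda}\sum_{k\in J}|E_k|.
\end{equation}
\end{lemma}

\begin{proof}
For $b>0$ we have $\int_0^\infty se^{-bs}e^{-i\tau s}\,ds=(b+i\tau)^{-2}$, which is an integrable function of $\tau\in\mathbb{R}$. Hence, by Fourier inversion,
\begin{equation}\label{eq:inversion}
 \max\{s,0\}\,e^{-bs}=\frac1{2\pi}\int_{\mathbb{R}}\frac{e^{i\tau s}}{(b+i\tau)^2}\,d\tau
 \qquad\text{for all }s\in\mathbb{R}.
\end{equation}
With the convention $\widehat g(\xi)=\int_{\mathbb{R}^n}e^{-2\pi ix\cdot\xi}g(x)\,dx$, the operator $H_t$ has symbol $e^{-4\pi^2t|\xi|^2}$. Put $b(\xi):=\lambda+4\pi^2|\xi|^2$. By Plancherel's theorem, the left-hand side of \eqref{eq:scale} equals
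\[
 S:=\sum_{j,k\in J}\int_{\mathbb{R}^n}\max\{d_{jk},0\}\,e^{-b(\xi)d_{jk}}\,
 \widehat{\mathbf{1}_{E_k}}(\xi)\,\overline{\widehat{\mathbf{1}_{E_j}}(\xi)}\,d\xi,
\]
where the added terms with $j\ge k$ are zero. Insert \eqref{eq:inversion} with $s=t_k-t_j$ and $b=b(\xi)$ to get
\[
 S=\frac1{2\pi}\int_{\mathbb{R}}\int_{\mathbb{R}^n}\frac{|\widehat{g_\tau}(\xi)|^2}{(b(\xi)+i\tau)^2}\,d\xi\,d\tau,
 \qquad\text{where}\qquad
 g_\tau:=\sum_{k\in J}e^{i\tau t_k}\mathbf{1}_{E_k}.
\]
Fubini's theorem applies because $|b(\xi)+i\tau|^2\ge\lambda^2+\tau^2$ and each $\widehat{\mathbf{1}_{E_k}}$ is in $L^2(\mathbb{R}^n)$. Since the sets $E_k$ are disjoint, $\|g_\tau\|_{L^2(\mathbb{R}^n)}^2=\sum_{k\in J}|E_k|$ for every $\tau$. Therefore
\[
 S\le\frac1{2\pi}\int_{\mathbb{R}}\frac{d\tau}{\lambda^2+\tau^2}\,\sum_{k\in J}|E_k|=\frac1{2\lambda}\sum_{k\in J}|E_k|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
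Let $m:=n+1$, so that $1-1/q=1/m$. Call a pair $j<k$ \emph{far} if $t_j\le t_k/m$, and \emph{near} otherwise.

A far pair satisfies $t_k/q\le d_{jk}\le t_k$, so $h_{d_{jk}}\le\sqrt e\,h_{t_k}$ by \eqref{eq:compare}. As $\sum_j\mathbf{1}_{E_j}\le1$, it follows that
\begin{equation}\label{eq:far}
 \sum_{\text{far}}a_{jk}\le\sqrt e\,\sum_{k=1}^N\int_{E_k}H_{t_k}1\,dx=\sqrt e\,|E|.
\end{equation}

For a near pair, $t_j\le t_k/q$ gives $d_{jk}\ge t_k/m$, while $d_{jk}<t_k<mt_j$. Thus $t_j$ and $t_k$ both lie in $[d_{jk}/m,\,md_{jk}]$. Consequently, both $j$ and $k$ belong to
\[
 J_\lambda:=\Big\{\ell\colon\frac1{2m}\le\lambda t_\ell\le2m\Big\}
\]
whenever $1/2\le\lambda d_{jk}\le2$. The integral of $d_{jk}e^{-\lambda d_{jk}}$ over this range of $\lambda$ is $e^{-1/2}-e^{-2}>4/9$. Since every $a_{jk}$ is nonnegative, we may integrate \eqref{eq:scale}, with $J=J_\lambda$, to find
\begin{equation}\label{eq:near}
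 \frac49\sum_{\text{near}}a_{jk}
 \le\int_0^\infty\sum_{\substack{j,k\in J_\lambda\\ j<k}}d_{jk}\,e^{-\lambda d_{jk}}\,a_{jk}\,d\lambda
 \le\sum_{k=1}^N|E_k|\int_{1/(2mt_k)}^{2m/t_k}\frac{d\lambda}{2\lambda}
 =\log(2m)\,|E|.
\end{equation}
Finally, $m\ge2$ implies $\sqrt e\le\frac52\log m$ and $\frac94\log(2m)\le\frac92\log m$. Hence \eqref{eq:far} and \eqref{eq:near} give $\mathcal{I}\le7\log(m)\,|E|$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Because $|H_tf|\le H_t|f|$, we may take $f\ge0$. Fix $\alpha>0$ and $K\in\mathbb{N}$, and let $t_1<\dots<t_N$ be the numbers $q^{-K},\dots,q^{K}$. Define
\[
 E_k:=\{H_{t_k}f>\alpha\}\setminus\bigcup_{j<k}E_j,
 \qquad\text{so that}\qquad
 E=\bigcup_{k=1}^NE_k=\Big\{\max_{|\ell|\le K}H_{q^\ell}f>\alpha\Big\}.
\]
These sets have finite measure by Chebyshev's inequality. With $L:=7\log(1+n)>1$, Theorem~\ref{thm:energy} says that $\mathcal{I}\le L|E|$. Lemma~\ref{lem:filling} with $\theta=1/(2L)$ then yields
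\[
 \alpha|E|\le4L\,\|f\|_{L^1(\mathbb{R}^n)}.
\]
Letting $K\to\infty$, we conclude that
\[
 \Big\|\sup_{\ell\in\mathbb{Z}}H_{q^\ell}f\Big\|_{L^{1,\infty}(\mathbb{R}^n)}\le28\log(1+n)\,\|f\|_{L^1(\mathbb{R}^n)}.
\]
By \eqref{eq:compare}, $\mathcal{H}_*f\le\sqrt e\,\sup_{\ell\in\mathbb{Z}}H_{q^\ell}f$ everywhere. The theorem follows, as $28\sqrt e<47$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
We repeat the kernel comparison of \cite{SpectorStockdale}, which is modeled on \cite{SteinStromberg}, and keep track of the constant. Given $r>0$, let $t=r^2/(2n)$. If $|z|\le r$, then $h_t(z)\ge(2\pi er^2/n)^{-n/2}$. Stirling's formula, in the form $\Gamma(s+1)\le\sqrt{2\pi s}\,(s/e)^se^{1/(12s)}$ for $s>0$ \cite[Section~12.33]{WW}, therefore gives
\[
 \frac{\mathbf{1}_{B(0,r)}(z)}{\omega_nr^n}
 \le\Gamma\Big(\frac n2+1\Big)\Big(\frac{2e}{n}\Big)^{n/2}h_t(z)
 \le\sqrt{\pi n}\,e^{1/6}\,h_t(z)
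 \le2.1\sqrt n\,h_t(z)
\]
for all $z\in\mathbb{R}^n$. Convolving with $|f|$ and taking the supremum over $r$, we obtain $\mathcal{M}f\le2.1\sqrt n\,\mathcal{H}_*|f|$. Since $2.1\cdot47<100$, Theorem~\ref{thm:heat} completes the proof.
\end{proof}

\section*{Artificial Intelligence Statement}
The argument and the text of this paper were produced by a large language model and have not been checked by a human reader.

\end{document}
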